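# Random parking, excluded volume, and rubber elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a polymer network built on the random parking measure. Besides the elastic bonds, any two monomers interact through their *deformed* positions, by a Lennard-Jones or a hard-sphere potential. We prove that this model has a deterministic thermodynamic limit in every dimension $d\ge2$ and at every temperature, zero included. The limit has the form
$$I(u)=\int_{\mathbb R^d}\Phi\big((\nabla u(x))_{x\in u^{-1}(z)}\big)\,dz .$$
On injective deformations it is a hyperelastic energy $\int W(\nabla u)$, with $W$ isotropic and frame-invariant. No volumetric term is put into the model, yet $W(\Lambda)$ blows up as $\det\Lambda\to0$. For hard spheres, $W$ is infinite below the close-packing volume and finite above it. The main tool is a Lipschitz truncation which also controls the density of the deformed body.

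## 1. Introduction and informal statement of the results

In Rényi's random parking model, equal balls are thrown one after another at random places. Each is kept unless it overlaps a ball kept earlier, and the process runs until no room is left. Penrose [P] constructed the resulting point process $\xi$ in the whole of $\mathbb R^d$. Gloria and Penrose [GP] showed that $\xi$ is ergodic and isotropic, and took it as the set of cross-links in the model for rubber of [ACG, GLV]. There each Delaunay edge is a polymer chain and each Delaunay simplex carries a volumetric energy. The thermodynamic limit is a functional $\int_DW_{\rm hom}(\nabla u)$ with growth of order $p$.

The volumetric energy is a substitute for the real mechanism. Rubber resists compression because monomers repel each other, whichever chains they belong to [Fl, DE]. This repulsion acts between points which are close after the deformation, however distant they were before it. A local term of growth $p$ is more tractable, but it allows the body to be crushed to a point at finite cost. Two questions arise.

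- Does a network with true excluded-volume interactions have a thermodynamic limit?
- If so, does the singular dependence on $\det\nabla u$ required in nonlinear elasticity follow from these interactions?

We answer both positively. Our Hamiltonian is
$$H(y)=\sum_{\text{bonds}}f\big(|x-x'|,|y(x)-y(x')|\big)+\sum_{\text{all pairs}}V\big(|y(x)-y(x')|\big),$$
where $f$ has growth $p>1$, as for Gaussian bonds.

Theorem 2.1 treats potentials with $V(t)\asymp t^{-s}$ near $0$, where $s>d$. It states that almost surely the rescaled energies $\Gamma$-converge, and that the Gibbs measures satisfy a large deviation principle. In both cases the limit is a functional $I$ as in the abstract. Its density $\Phi$ depends on all the parts of the body which occupy a given point of space. Where there is only one part, we obtain an isotropic stored energy with
$$W(\Lambda)\asymp|\Lambda|^p+|\det\Lambda|^{-s/d}$$
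up to additive constants. Theorem 2.3 treats hard spheres at all densities. There a hard constraint on the determinant appears, with a threshold given by the sphere-packing constant.

The closest earlier results are [ACG, GP] at zero temperature, and those of Kotecký and Luckhaus [KL] and of Cicalese, Gloria and Ruf [CGR] at positive temperature. All of them assume that the interactions are local in the reference configuration and bounded above by a power of the gradient. For continuum functionals the upper bound has been relaxed to convex or Orlicz growth [DG, APS], and relaxation under determinant constraints is studied in [CD]. These energies are also local. To our knowledge, no thermodynamic limit of the present kind was known for a network interacting in the deformed configuration.

The difficulty is that subadditive arguments glue configurations by a cut-off, and a cut-off may pile up monomers without bound. We prove instead that a configuration given on all but a small fraction of the network can be completed at negligible cost, after discarding another small fraction. The discarded set is chosen as in the Lipschitz truncation of Acerbi and Fusco [AF], with the selection of levels familiar from [FMP]. However, we use two maximal functions, one in each configuration. The remaining map is regular in a sense close to that of David and Semmes [DS]. Its Whitney extension, put in general position, then has a controlled density.

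Section 2 contains the model and the statements, and Section 3 the truncation. Section 4 proves the thermodynamic limit, and Section 5 deals with hard spheres. Our notation is as follows:

- $|A|$ is the cardinality or the Lebesgue measure of $A$, and $B(x,r)$ is a Euclidean ball;
- $D\subset\mathbb R^d$ is a bounded connected open Lipschitz set, $R\in\mathbb N$, and $N=R^d$;
- $L^p=L^p(D,\mathbb R^d)$, and $\mathcal B(u,\delta)$ is an open ball of $L^p$;
- $M$ is the Hardy–Littlewood maximal operator; for functions on the network, extended by zero, $Mg(x)=\sup_{r\ge1}r^{-d}\sum_{|x'-x|\le r}g(x')$;
- $c,C>0$ depend only on $D$, the temperature and the data of the model;
- $\omega(\gamma)$ denotes a quantity tending to $0$ with $\gamma$, which may also depend on an energy bound $E$.

## 2. Random parking and networks with excluded volume

### 2.1. Random parking

We choose the reference unit so that the parked balls have radius $1/8$. Let $\xi^A$ be the parking measure generated by the points of a unit Poisson process on $\mathbb R^d\times\mathbb R^+$ which lie in $A\times\mathbb R^+$, and let $\xi=\xi^{\mathbb R^d}$. We use the following facts from [P], [SPY] and [GP, Section 2].

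The law of $\xi$ is ergodic and invariant under isometries. Almost surely $\xi$ is in general position, its points are at least $1/4$ apart, and every point of $\mathbb R^d$ is within $1/4$ of $\xi$. Finally, $\xi$ stabilizes exponentially: if $A$ is a bounded Borel set containing $B(x,L)$, then
$$\mathbb P\big(\xi^A\ne\xi\text{ on }B(x,1)\big)\le Ce^{-L/C}.\tag{2.1}$$

A *realization* is any point set with the three almost sure properties above. Statements which do not mention probability hold uniformly over realizations.

### 2.2. The discrete model

Fix $\ell\ge1$ and divide each Delaunay edge of $\xi$ into $\ell$ equal *bonds*. Their endpoints are the *beads*, and the points of $\xi$ are the *cross-links*. Bonds have length at most $1/2$. A ball of radius $r\ge1$ contains between $cr^d$ and $Cr^d$ beads.

For bounded $A$, let $X(A)$ consist of the cross-links whose Voronoi cell meets $A$, together with the beads on the edges between them. Following the Voronoi cells along a curve shows that $X(A)$ is connected if $A$ is. Put $X_R=X(RD)$. Since $D$ is Lipschitz, two beads of $X_R$ at distance $r$ are joined by at most $C(1+r)$ bonds of $X_R$, and
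$$|X_R\cap B(x,r)|\ge c_0r^d\qquad(x\in X_R,\ 1\le r\le R).\tag{2.2}$$

Let $p>1$, and let $f\ge0$ be continuous with
$$ct^p-C\le f(r,t)\le C(1+t^p),\qquad|f(r,t)-f(r,t')|\le C(1+t+t')^{p-1}|t-t'|.\tag{2.3}$$

**Definition 2.1.** A potential $V$ is *of Lennard-Jones type* if it is continuous on $(0,\infty)$, $V(0)=+\infty$, and for some $s,s'>d$,
$$ct^{-s}-C\le V(t)\le Ct^{-s}\quad(t\le1),\qquad|V(t)|\le Ct^{-s'}\quad(t\ge1).$$
We then set $q=1+s/d>2$.

For a finite set $S$ of beads and $y:S\to\mathbb R^d$, let $H(S,y)$ be the Hamiltonian of the introduction, with the sums taken over the bonds and the pairs contained in $S$. The second sum is the *steric energy*.

Fix $\beta\in(0,\infty]$. The free energy of a set $\mathcal A$ of configurations is
$$\mathfrak m(H,\mathcal A)=-\frac1\beta\log\int_{\mathcal A}e^{-\beta H}dy\quad(\beta<\infty),\qquad\mathfrak m(H,\mathcal A)=\inf_{\mathcal A}H\quad(\beta=\infty).$$
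For $y$ on $X_R$, define $y_R\in L^p$ by $y_R(x)=y(x')/R$, where $x'$ is the cross-link nearest to $Rx$. For Borel $\mathcal U\subset L^p$ put
$$F_R(\mathcal U)=N^{-1}\,\mathfrak m\big(H(X_R,\cdot),\{y:y_R\in\mathcal U\}\big).$$

### 2.3. Main results

For a finite or countable family $\mathbf\Lambda=(\Lambda_i)$ of invertible matrices, set
$$\rho(\mathbf\Lambda)=\sum_i\frac1{|\det\Lambda_i|},\qquad e(\mathbf\Lambda)=\sum_i\frac{1+|\Lambda_i|^p}{|\det\Lambda_i|}+\rho(\mathbf\Lambda)^q .$$

**Definition 2.2.** Let $\mathbf\Lambda$ be finite, let $L>0$ be rational, and let $0<\varepsilon<1$. For each $i$ take an independent copy of the network, and in it the *sheet* $Y_i=X(\Lambda_i^{-1}[-L/2,L/2]^d)$. The *cell* is the disjoint union $Y$ of the sheets, with steric interactions between all its beads. Let $\mathcal C$ be the set of configurations such that, for each $i$, $|y(x)-\Lambda_ix|<\varepsilon L$ for all but at most $\varepsilon|Y_i|$ beads of $Y_i$. We set
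$$m(\mathbf\Lambda,L,\varepsilon)=L^{-d}\,\mathfrak m(H(Y,\cdot),\mathcal C),\qquad\Phi(\mathbf\Lambda)=\lim_{\varepsilon\downarrow0}\liminf_{L\to\infty}\mathbb E\,m(\mathbf\Lambda,L,\varepsilon).$$
For countable $\mathbf\Lambda$ with $e(\mathbf\Lambda)<\infty$, $\Phi(\mathbf\Lambda)$ is the limit along finite subfamilies. Also $\Phi(\emptyset)=0$.

The limit in $\varepsilon$ is increasing, and $\Phi$ is Borel. Lemma 4.1 shows that the limit along subfamilies exists and that $|\Phi|\le Ce$.

Let $\mathcal W$ be the set of $u\in W^{1,p}(D,\mathbb R^d)$ for which the image of Lebesgue measure has a density $\rho_u\in L^q(\mathbb R^d)$. Put
$$J(u)=\int_D(1+|\nabla u|^p)+\int_{\mathbb R^d}\rho_u^q .$$
Let $u\in\mathcal W$. By the Lusin–Whitney theorem [EG], $D$ is, up to a null set, a disjoint union of compact sets $K_l$ on which $u$ and $\nabla u$ agree with a $C^1$ map $\varphi_l$ and its gradient. The critical values of $\varphi_l$ form a null set, and $\rho_u$ exists, so $\det\nabla u\ne0$ a.e. We may therefore assume that $\varphi_l$ is a diffeomorphism near $K_l$.

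Let $\mathbf\Lambda_u(z)$ be the family of the matrices $\nabla u(x)$ with $x\in\bigcup K_l$ and $u(x)=z$. For a.e. $z$ it does not depend on the choices made. By change of variables, $\rho(\mathbf\Lambda_u)=\rho_u$ and $\int e(\mathbf\Lambda_u)=J(u)$. We define
$$I(u)=\int_{\mathbb R^d}\Phi(\mathbf\Lambda_u(z))\,dz\quad\text{on }\mathcal W,\qquad I=J=+\infty\quad\text{on }L^p\setminus\mathcal W.\tag{2.4}$$

**Theorem 2.1.** *Let $d\ge2$, $p>1$, $\beta\in(0,\infty]$, and let $V$ be of Lennard-Jones type. Then $I$ is lower semicontinuous on $L^p$, and $cJ-C\le I\le CJ$. Almost surely,*
$$\limsup_{R\to\infty}F_R(\mathcal U)\le\inf_{\mathcal U}I,\qquad\liminf_{R\to\infty}F_R(\mathcal F)\ge\inf_{\mathcal F}I\tag{2.5}$$
*for every open $\mathcal U\subset L^p$ and every closed $\mathcal F\subset L^p$ on which $\int_Du$ is bounded.*

For $\beta=\infty$ this gives $\Gamma$-convergence and convergence of minima. For $\beta<\infty$ it is a quenched large deviation principle, with speed $N$ and rate $\beta(I-\min I)$, for the Gibbs measure taken modulo translations.

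**Corollary 2.2.** *Let $W(\Lambda)=|\det\Lambda|\,\Phi(\Lambda)$ for invertible $\Lambda$, and $W=+\infty$ otherwise.*

1. *If $u\in W^{1,p}$ is injective outside a null set, then $I(u)=\int_DW(\nabla u)$.*
2. *$W(O\Lambda O')=W(\Lambda)$ for all orthogonal $O,O'$.*
3. *If $u-\Lambda x\in W_0^{1,p}$ and $u\in\Lambda D$ a.e., then $I(u)\ge|D|\,W(\Lambda)$.*
4. *$c(|\Lambda|^p+|\det\Lambda|^{-s/d})-C\le W(\Lambda)\le C(1+|\Lambda|^p+|\det\Lambda|^{-s/d})$.*

Let $\nu$ be the mean number of beads per unit reference volume. Let $\nu_*$ be the largest number density of a subset of $\mathbb R^d$ whose points are at least $1$ apart.

**Theorem 2.3.** *Let $V=+\infty$ on $[0,1]$ and $V=0$ on $(1,\infty)$. Let $\Phi_k$ be the density associated with $V_k(t)=k(t^{-d-1}-1)_+$, and define $I$ and $W$ from $\Phi=\sup_k\Phi_k$. Then $I$ is lower semicontinuous, (2.5) holds almost surely, and assertions 1–3 of Corollary 2.2 hold. Moreover, $I(u)<\infty$ implies $\nu\rho_u\le\nu_*$ a.e., and*
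$$W(\Lambda)=+\infty\ \text{ if }|\det\Lambda|<\nu/\nu_*,\qquad W(\Lambda)<+\infty\ \text{ if }|\det\Lambda|>\nu/\nu_*.$$

*Remark 1.* Several sheets are unavoidable in (2.4). If $u$ folds a cube $k$ times like an accordion, then $\nabla u$ is orthogonal, so $\int W(\nabla u)$ does not depend on $k$. In contrast, $I(u)\ge ck^{s/d}-C$.

*Remark 2.* The model has no topological constraints. Chains may pass through each other, so two parts of the network may interlace, and orientation need not be preserved. We do not treat entanglements or finitely extensible bonds.

## 3. Lipschitz truncation with control of the density

### 3.1. Preliminary estimates

Let $|\nabla y|(x)$ be the sum of $|y(x)-y(x')|$ over the bonds at $x$ on which $y$ is defined, and let $\|\nabla y\|_p$ be its $\ell^p$ norm. We call $g:S\to[1,\infty)$ a *slope* of $y$ on $S$ if
$$|y(x)-y(x')|\le(1+|x-x'|)\big(g(x)+g(x')\big)\qquad(x,x'\in S).\tag{3.1}$$
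This is a discrete form of the gradients of Hajłasz [H]. The deformed density of $S$ is
$$n_S(z)=|\{x\in S:|y(x)-z|\le1\}|,\qquad z\in\mathbb R^d.$$

**Lemma 3.1.**

(a) *If $y$ is defined on $X(A)$ and $B(x,C_0(1+|x-x'|))\subset A$, then (3.1) holds for the pair $x,x'$ with $g=CM|\nabla y|$. The constants do not depend on $A$.*

(b) *Every $y$ on $X_R$ has a slope with $\sum g^p\le C(N+\|\nabla y\|_p^p)$. There is also $v\in W^{1,p}(D,\mathbb R^d)$ with*
$$\|\nabla v\|_{L^p}^p+R^p\|v-y_R\|^p_{L^p}\le C\|\nabla y\|_p^p/N .$$

*Proof.* Interpolate $y$ with a smooth partition of unity subordinate to the unit balls around the beads. Nearby beads are joined by boundedly many bonds. So, near a bead $x$, both $|\nabla\bar y|$ and $|\bar y-y(x)|$ are at most $C\sum_{|x'-x|\le C}|\nabla y|(x')$, where $\bar y$ is the interpolation.

The classical inequality $|\bar y(z)-\bar y(z')|\le C|z-z'|(M|\nabla\bar y|(z)+M|\nabla\bar y|(z'))$ only involves balls of radius $O(|z-z'|)$, see [H]. Averaging it over $z,z'$ near $x,x'$ gives (a).

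For (b), take $v=\bar y(R\,\cdot)/R$ and extend it to $\mathbb R^d$ with a comparable $L^p$ norm of the gradient. Then use the same inequality and the maximal theorem. ∎

We record three consequences for sequences with $\|\nabla y\|_p^p=O(N)$.

- By Rellich's theorem, $y_R$ is precompact in $L^p$ up to additive constants. Hence two such functions, or one of them and a fixed Sobolev function, are close in $L^p$ once they are close enough in measure.
- Let $a$ be affine and write $a^R(x)=Ra(x/R)$. For a parallelepiped $P\subset D$ and $t>0$,
$$|\{x\in X(RP):|y-a^R|>2tR\}|\le CN\,|P\cap\{|y_R-a|>t\}|+o(N).\tag{3.2}$$
Indeed, Voronoi cells have volume at least $c$, and only $o(N)$ bonds have deformed length above $\sqrt R$.
- If $y_R\to u$ in $L^p$, then
$$J(u)\le C+C\liminf N^{-1}\big(\|\nabla y\|_p^p+\|n_{X_R}\|_q^q\big).\tag{3.3}$$
Indeed, the image of Lebesgue measure under $y_R$ is at most $CN^{-1}\sum_x\delta_{y(x)/R}$. This measure has the same weak limits as $Cn_{X_R}(Rz)\,dz$.

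Until the end of Section 4, $V$ is of Lennard-Jones type. With $\phi(t)=(1+t)^{-s'}$, we have $V\ge-C\phi$ everywhere and $|V|\le C\phi$ on $[1,\infty)$. Since $n_S$ is integer-valued and $q>2$, and by Hölder's inequality,
$$\|n_S\|_2^2\le\|n_S\|_q^q,\qquad\|n_S\|_2^2\le C|S|^{\frac{q-2}{q-1}}\|n_S\|_q^{\frac q{q-1}}.\tag{3.4}$$

**Lemma 3.2.** *Let $y$ be a configuration on a finite set $S$.*

(a) *Its steric energy is at least $c\|n_S\|_q^q-C|S|$.*

(b) *For $S',S''\subset S$ and $L\ge0$, the sum of $\phi(|y(x)-y(x')|)$ over $x\in S'$, $x'\in S''$ with $|y(x)-y(x')|\ge L$ is at most $C(1+L)^{d-s'}\|n_{S'}\|_2\|n_{S''}\|_2$.*

(c) *Let $U\subset S$. One can move each bead of $U$ by at most $1$ so that the pairs meeting $U$ have steric energy at most $C\|n_U\|_q\|n_S\|_q^{q-1}$. The set of such moves has volume at least $c^{|U|}$.*

*Proof.* Part (b) is Young's convolution inequality.

Part (a) is the usual superstability bound. Let $d_x$ be the distance from $y(x)$ to the nearest other bead, capped at $1$. If a unit ball holds $n$ beads, a volume count gives $\sum d_x^d\le C$ over them. So $\sum d_x^{-s}\ge cn^q$ by Jensen's inequality. Integrate over the centre of the ball, and use $V(t)\ge ct^{-s}\mathbf 1_{t\le1}-C\phi(t)$. The negative part is absorbed by (b) and (3.4).

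For (c), remove $U$ and put its beads back one at a time. Let $\nu_x$ be the number of beads originally within distance $4$ of $y(x)$. When $x$ is put back, at most $\nu_x$ beads lie in $B(y(x),2)$. Exclude the balls of radius $r=c\nu_x^{-1/d}$ around them, which leaves at least half of $B(y(x),1)$. On what is left, the interaction of $x$ at distances below $1$ has mean at most $C\nu_xr^{d-s}=C\nu_x^{q-1}$. By Markov's inequality it is at most $C\nu_x^{q-1}$ on a set of volume $c$. Finally,
$$\sum_{x\in U}\nu_x^{q-1}\le C\int n_U(Mn_S)^{q-1}\le C\|n_U\|_q\|n_S\|_q^{q-1}.$$
By (b) and (3.4), the pairs at distance at least $1$ obey the same bound. ∎

### 3.2. Extension and truncation

The next two results are purely geometric and hold for any exponent $q>1$.

**Lemma 3.3.** *Let $\emptyset\ne G\subset X_R$, $U=X_R\setminus G$ and $\lambda,\tau\ge1$. Suppose that $y:G\to\mathbb R^d$ satisfies:*

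(i) *$|y(x)-y(x')|\le\lambda(1+|x-x'|)$ on $G$;*

(ii) *for all $z\in\mathbb R^d$ and $r\ge1$, the $r$-neighbourhood of $\{x\in G:|y(x)-z|\le\lambda r\}$ has volume at most $\tau(\lambda r)^d$.*

*Then $y$ has an extension to $X_R$ with $|\nabla y|\le C\lambda$ and $\|n_U\|_q^q\le C\tau^{q-1}|U|$.*

*Proof.* There are three steps.

*Step 1. A piecewise affine extension in general position.*

Take a Whitney triangulation of $\mathbb R^d\setminus G$, obtained by barycentric subdivision of the complex of Whitney cubes. Each simplex $T$ has diameter $h_T\asymp\operatorname{dist}(T,G)$ and contains a ball of radius $ch_T$. Each vertex belongs to at most $C$ simplices. Let $\pi(v)$ be a point of $G$ nearest to $v$, and let $h_v=|v-\pi(v)|$.

Enumerate the vertices, and choose in turn $w(v)\in B(y(\pi(v)),\lambda h_v)$ as follows. For each simplex containing $v$, the images of its earlier vertices span an affine space of dimension less than $d$. We require $w(v)$ to be at distance at least $c\lambda h_v$ from each of these spaces. This is possible for small $c$, since there are at most $C$ of them.

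Extend $w$ affinely to the simplices. By (i),
$$|w(x)-y(\pi(x))|\le C\lambda\,(1+\operatorname{dist}(x,G)).\tag{3.5}$$
If $h_T\ge1$, then $w(T)$ has diameter at most $C\lambda h_T$ and volume at least $c(\lambda h_T)^d$. Hence all singular values of $\nabla w$ on $T$ lie between $c\lambda$ and $C\lambda$.

For $x\in U$ put $y(x)=w(x)+\zeta_x$, with the $\zeta_x$ independent and uniform in $B(0,\lambda)$. Then $|\nabla y|\le C\lambda$. This follows from (3.5) and (i) within a bounded distance of $G$, and from the bound on $\nabla w$ elsewhere.

*Step 2. A Carleson condition.*

Divide $U$ into blocks. A bead within a large fixed distance of $G$ forms a block $T$ by itself, with $h_T=1$. The other beads are grouped according to a simplex $T$ containing them, and then $h_T\ge1$.

Each block lies within $Ch_T$ of some $x_T\in G$. Let $B_T=B(y(x_T),C\lambda h_T)$. By Step 1, at most $C$ beads of a block satisfy $|w(x)-z|\le2\lambda$, and none does if $z\notin B_T$. Therefore
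$$\bar n:=\mathbb E\,n_U\le C\lambda^{-d}\sum_T\mathbf 1_{B_T}.\tag{3.6}$$

Next, $\sum_Th_T^d\le C|U|$. Indeed, choose a bead $x$ in each simplex block. By (2.2), the ball $B(x,\frac12\operatorname{dist}(x,G))$ contains at least $ch_T^d$ beads of $U$, and these balls have bounded overlap.

Now fix $T$, and consider the blocks $T'$ with $h_{T'}\le h_T$ and $B_{T'}\cap B_T\neq\emptyset$. They lie in the neighbourhood described in (ii), with $z=y(x_T)$ and $r=Ch_T$. The simplices have disjoint interiors, and the unit balls around single beads have bounded overlap. So $\sum h_{T'}^d\le C\tau(\lambda h_T)^d$, that is,
$$\sum_{T'}|B_{T'}|\le K|B_T|,\qquad K=C\tau\lambda^d.\tag{3.7}$$

*Step 3. Moments of the density.*

Let $k$ be a positive integer. Expand $(\sum\mathbf 1_{B_T})^k$ and order the $k$ balls by decreasing radius. Bound the volume of their intersection by that of the smallest ball, and apply (3.7) $k-1$ times. This gives
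$$\int\Big(\sum_T\mathbf 1_{B_T}\Big)^k\le k!\,K^{k-1}\sum_T|B_T|\le Ck!\,K^{k-1}\lambda^d|U|.$$
By Hölder's inequality the same bound holds with $q$ in place of $k$, up to a constant. In (3.6) the powers of $\lambda$ then cancel, and $\int\bar n^q\le C\tau^{q-1}|U|$.

Since $n_U(z)$ is a sum of independent Bernoulli variables, $\mathbb E\,n_U^q\le C(\bar n+\bar n^q)$. Also $\int\bar n=C|U|$. Hence some choice of the $\zeta_x$ has the required property. ∎

**Proposition 3.4.** *For all $E\ge1$ and small $\eta>0$ there is $\kappa>0$ with the following property. Let $S\subset X_R$, and let $y:S\to\mathbb R^d$ have a slope $g$, with*
$$|X_R\setminus S|\le\kappa N,\qquad\sum_Sg^p+\|n_S\|_q^q\le EN.\tag{3.8}$$
*Then there are $G\subset S$, $\lambda\ge1$ and an extension $\tilde y$ of $y|_G$ to $X_R$ such that, for $U=X_R\setminus G$ and $n_U$ computed from $\tilde y$,*
$$|\nabla\tilde y|\le C\lambda,\qquad\lambda^p|U|+\|n_U\|_q^q\le\eta N.$$
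*If $n_S\le C$, one can have in addition $\|n_U\|_q^q\le C|U|$.*

*Proof.* For $x\in S$ let
$$\sigma(x)=\sup_{r\ge1}r^{-d}\,|\{x'\in S:|y(x')-y(x)|\le r\}|,\qquad b=(Mg)^p+\sigma^{q-1}.$$
We have $\sum\sigma^{q-1}\le C\int n_S(Mn_S)^{q-1}$. So the maximal theorem gives $\sum_Sb\le CEN$, and hence $\sum_j2^j|\{b>2^j\}|\le CEN$. Given an integer $K$, there is therefore $t\in\{2,4,\dots,2^K\}$ with $t\,|\{b>t\}|\le CEN/K$. Put
$$\lambda=t^{1/p},\qquad\tau=t^{1/(q-1)},\qquad G=\{x\in S:b(x)\le t,\ M\mathbf 1_{X_R\setminus S}(x)\le c_0/4\}.$$
The weak-type maximal inequality gives
$$t\,|U|\le C(E/K+2^K\kappa)N.\tag{3.9}$$
We choose $K$ large and then $\kappa$ small.

Let us check the hypotheses of Lemma 3.3, with $2\lambda$ and $C\tau$. Hypothesis (i) holds because $g\le\lambda$ on $G$. Hypothesis (ii) is trivial for $r\ge R$.

Let $1\le r\le R$ and $x\in G$. In $B(x,r)$, at most $c_0r^d/4$ beads of $X_R$ are outside $S$, and at most $c_0r^d/4$ have $g>4\lambda/c_0$. By (2.2) and (3.1), at least $c_0r^d/2$ beads of $S\cap B(x,r)$ are therefore mapped within $C\lambda r$ of $y(x)$.

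Take a maximal $3r$-separated subset $x_1,\dots,x_k$ of $\{x\in G:|y(x)-z|\le2\lambda r\}$. We obtain $kc_0r^d/2$ distinct beads of $S$ mapped within $C\lambda r$ of $y(x_1)$. Since $\sigma(x_1)\le\tau$, it follows that $kr^d\le C\tau(\lambda r)^d$. The balls $B(x_i,4r)$ cover the neighbourhood in (ii), so (ii) holds.

As $\lambda^p=\tau^{q-1}=t$, Lemma 3.3 and (3.9) give the result. If $n_S\le C$, then $\sigma\le C$, and (ii) holds with a constant in place of $\tau$. ∎

**Corollary 3.5.** *For all $E\ge1$ and $0<\gamma<1$ there is $\kappa>0$ such that (3.8) implies the following. For some $G\subset S$ with $|X_R\setminus G|\le\gamma N$, the extensions $y'$ of $y|_G$ with*
$$H(X_R,y')\le H(G,y)+\gamma N,\qquad\|\nabla y'\|_p^p\le CEN$$
*form a set of volume at least $e^{-\gamma N}$.*

Here and below, if no bead is to be added, the trivial extension has volume $1$.

*Proof.* Apply Lemma 3.2(c) to $\tilde y$. The bonds meeting $U$ cost at most $C\lambda^p|U|\le C\eta N$. The pairs meeting $U$ cost at most $CE\eta^{1/q}N$. The volume is at least $c^{\eta N}$. The bonds inside $G$ are controlled by $g$. It remains to take $\eta$ small. ∎

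### 3.3. Comparison of free energies

Let $X$ be a finite set of beads, divided into *groups* $X_j$ with no bond between different groups. Let $H^0(S,y)=\sum_jH(S\cap X_j,y)$, and write $H^0(y)$ when $S=X$. In this subsection $N$ is any large number.

We call a set $\mathcal A$ of configurations on $X$ *anchored* if there are fixed points $a(x)$ such that, for each $y\in\mathcal A$, every connected component $Y$ of $X$ has a bead with $|y(x)-a(x)|\le|Y|$. The constraint $\mathcal C$ of a large cell is anchored. So is $\{y_R\in\mathcal B(u,\delta)\}$ for large $R$.

Suppose $\beta<\infty$, and fix $y$ on a set $G\subset X$. Integrate the other beads along a spanning forest rooted in $G$, using the anchors for the components which miss $G$. This gives
$$\int\mathbf 1_{\mathcal A}\exp\Big(-\frac\beta2\sum_{\text{bonds}\not\subset G}f\Big)\,dy_{X\setminus G}\le C^{|X\setminus G|}.\tag{3.10}$$
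With $G=\emptyset$ and Lemma 3.2(a), we get for $t\ge0$
$$\mathfrak m(H^0,\mathcal A)\ge-C|X|,\qquad\mathfrak m(H^0,\mathcal A\cap\{H^0>t\})\ge t/2-C|X|.\tag{3.11}$$
These bounds also hold for $\beta=\infty$.

Thus, if $|X|$ and $\mathfrak m(H^0,\mathcal A)$ are at most $KN$, there is $E=E(K)$ such that we may assume
$$|X|+|H^0(y)|+\|\nabla y\|_p^p+\sum_j\|n_{X_j}\|_q^q\le EN\quad\text{on }\mathcal A,\tag{3.12}$$
at the price of increasing $\mathfrak m$ by $O(1)$.

**Lemma 3.6.** *Let $\mathcal A$ be anchored and satisfy (3.12). Let $H'$ be an energy and $\mathcal A'$ a set of configurations on another set $X'$. Let $\mathcal T$ be a set of at most $e^{\gamma N}$ diffeomorphisms of $\mathbb R^d$ with Jacobian at least $1$.*

*Suppose that for each $y\in\mathcal A$ there are $T\in\mathcal T$ and $G\subset X\cap X'$ with $|X\setminus G|\le\gamma N$, such that the extensions $y'\in\mathcal A'$ of $T\circ y|_G$ with $H'(y')\le H^0(G,y)+\gamma N$ have volume at least $e^{-\gamma N}$. Then*
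$$\mathfrak m(H',\mathcal A')\le\mathfrak m(H^0,\mathcal A)+\omega(\gamma)N.$$

Before Section 5, $T$ is always the identity.

*Proof.* Apply Lemma 3.2(b) and (3.4) in each group, and sum by Hölder's inequality. This shows that
$$H^0(y)\ge H^0(G,y)+\sum_{\text{bonds}\not\subset G}f-\omega(\gamma)N,$$
which settles the case $\beta=\infty$.

For $\beta<\infty$, let $\mathcal A_{G,T}$ be the set of configurations on $G$ having the extension property in the statement. By (3.10), Fubini's theorem and the change of variables $T$,
$$\int_{\mathcal A}e^{-\beta H^0}\le e^{\omega(\gamma)N}\sum_{G,T}\int_{\mathcal A_{G,T}}e^{-\beta H^0(G,\cdot)}\le e^{\omega(\gamma)N}\sum_{G,T}\int_{\mathcal A'}e^{-\beta H'}.$$
The number of pairs $(G,T)$ is at most $e^{\omega(\gamma)N}$. ∎

Only lower bounds on $V$ have been used in this subsection.

## 4. Application to the derivation of rubber elasticity

### 4.1. Cells, coverings and concentration

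**Lemma 4.1.** *For finite $\mathbf\Lambda$ and $L\ge L_0(\mathbf\Lambda,\varepsilon)$, we have $|m(\mathbf\Lambda,L,\varepsilon)|\le Ce(\mathbf\Lambda)$. For countable $\mathbf\Lambda$ with $e(\mathbf\Lambda)<\infty$, the limit defining $\Phi(\mathbf\Lambda)$ exists.*

*Proof.* Write $\rho=\rho(\mathbf\Lambda)$. For large $L$ we have $|Y_i|\le CL^d/|\det\Lambda_i|$, so (3.11) gives the lower bound.

For the upper bound, place the beads $x\in Y_i$ independently and uniformly in $B(\Lambda_ix,1+|\Lambda_i|)$. The preimage under $\Lambda_i$ of a ball of radius $2(1+|\Lambda_i|)$ is convex and contains a unit ball. The number of its beads is therefore at most $C$ times its volume. Hence $\mathbb E\,n_Y\le C\rho$ and, as in Lemma 3.3, $\mathbb E\|n_Y\|_q^q\le C(\rho+\rho^q)L^d$. Now apply Lemma 3.2(c) with $U=Y$.

Let $\mathbf\Lambda'\subset\mathbf\Lambda''$ be finite subfamilies of $\mathbf\Lambda$. Lemma 3.6, with $G=X'$ the union of the sheets of $\mathbf\Lambda'$, gives
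$$\Phi(\mathbf\Lambda')\le\Phi(\mathbf\Lambda'')+\omega\big(\rho(\mathbf\Lambda\setminus\mathbf\Lambda')\big),$$
where $\omega$ depends on $e(\mathbf\Lambda)$. Taking the lower limit in $\mathbf\Lambda''$ and then the upper limit in $\mathbf\Lambda'$ proves convergence. ∎

**Lemma 4.2.** *Let $u\in\mathcal W$ and $\kappa>0$, and let $\varepsilon(\cdot)$ be any positive function of finite families. There are finitely many disjoint closed cubes $Q_j$ with rational sides $r_j\le1$, finite families $\mathbf\Lambda_j=(\Lambda_{ji})_i$, and affine maps $a_{ji}$ with gradients $\Lambda_{ji}$, with the following properties.*

(a) *The sets $P_{ji}=a_{ji}^{-1}(Q_j)$ are disjoint subsets of $D$, and $|D\setminus\bigcup P_{ji}|\le\kappa$.*

(b) *With $\varepsilon_j=\varepsilon(\mathbf\Lambda_j)$, we have $|P_{ji}\cap\{|u-a_{ji}|>\varepsilon_jr_j\}|\le\varepsilon_j|P_{ji}|$.*

(c) *$\big|\sum|Q_j|\Phi(\mathbf\Lambda_j)-I(u)\big|\le\kappa$ and $\sum|Q_j|\,e(\mathbf\Lambda_j)\le J(u)+1$.*

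*Proof.* Keep only $K_1,\dots,K_k$, and let $\mathbf\Lambda(z)$ be the corresponding subfamily of $\mathbf\Lambda_u(z)$. By dominated convergence, for large $k$ the integrals of $\rho(\mathbf\Lambda)$ and $\Phi(\mathbf\Lambda)$ are within $\kappa/2$ of $|D|$ and $I(u)$. Restrict the $\varphi_l$ to disjoint neighbourhoods of the $K_l$ in $D$.

Almost every $z$ in the compact set $Z=\bigcup_{l\le k}u(K_l)$ is a Lebesgue point of $\rho(\mathbf\Lambda)$, $e(\mathbf\Lambda)$ and $\Phi(\mathbf\Lambda)$. It is also a density point of each $u(K_l)$ containing it. For these $l$, let $a_l$ be the tangent map of $\varphi_l$ at $\varphi_l^{-1}(z)$.

Fix $\eta>0$. Let $Q'$ be a small enough cube centred at $z$, and let $Q$ be the concentric cube smaller by the factor $1-\eta$. Then $a_l^{-1}(Q)\subset\varphi_l^{-1}(Q')$, and (b) holds for $Q$. Moreover, the means of the three functions over $Q'$ are within $\eta$ of their values at $z$.

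By Vitali's theorem, finitely many disjoint such cubes $Q'$ cover $Z$ up to measure $\eta$. The corresponding sets $P_{ji}$ are disjoint, and $\sum|P_{ji}|=\sum|Q_j|\rho(\mathbf\Lambda_j)$. So (a) and (c) hold for small $\eta$. ∎

By (b) and (3.2), if $\|\nabla y\|_p^p=O(N)$, $y_R$ is close enough to $u$ and $R$ is large, then
$$|y-a_{ji}^R|\le4\varepsilon_jr_jR\quad\text{on all but a fraction }C_1\varepsilon_j\text{ of }X(RP_{ji}).\tag{4.1}$$
We may take $C_1\ge5$.

The next lemma uses the blowing-up property of product measures. See [CGT] for this property in the setting of finitary factors.

**Lemma 4.3.** *For $u\in L^p$, $\delta,\gamma>0$ and $K\in\mathbb R$,*
$$\sum_R\min\Big\{\mathbb P\big(F_R(\mathcal B(u,\delta))\le K\big),\ \mathbb P\big(F_R(\mathcal B(u,2\delta))>K+\gamma\big)\Big\}<\infty .$$

*Proof.* Consider the sites $a\in\mathbb Z^d$ within distance $d+5$ of $RD$. Say that two realizations agree at $a$ if they coincide on $B(a,d+5)$.

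Suppose that they disagree at no more than $\kappa N$ sites, and that $F_R(\mathcal B(u,\delta))\le K$ for the first one. Impose (3.12). Let $S$ be the set of beads of $X_R$ whose nearest site is a site of agreement. It belongs to both networks and has the same bonds in both.

If $\kappa$ is small, Lemma 3.1(b) allows us to apply Corollary 3.5 to $y|_S$ in the second network, with an arbitrarily small error $\gamma'$. The resulting $y'_R$ equals $y_R$ outside a set of measure $C\gamma'$, so it lies in $\mathcal B(u,2\delta)$. By Lemma 3.6, the second realization satisfies $F_R(\mathcal B(u,2\delta))\le K+\gamma$ for large $R$.

Let $\Gamma_R$ be the event that $\xi=\xi^{B(a,\log^2R)}$ on $B(a,d+5)$ for all these sites. By (2.1), $\sum\mathbb P(\Gamma_R^c)<\infty$.

Split the Poisson process into at most $CN$ independent pieces: one above each unit cube within $2\log^2R$ of $RD$, and the remainder. By the first part, the intersections of $\Gamma_R$ with the two events of the statement are at Hamming distance at least $h=c\kappa N(\log R)^{-2d}$. Apply the bounded differences inequality to the distance from the first of them. It shows that one of the two has probability at most $e^{-ch^2/N}$, which is summable. ∎

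### 4.2. The thermodynamic limit

*Proof of Theorem 2.1.* We first prove local upper and lower bounds with positive probability, and then use Lemma 4.3.

*Step 1. Upper bound.*

Let $u\in\mathcal W$ and $\delta,\gamma>0$. We claim that
$$\liminf_R\mathbb P\big(F_R(\mathcal B(u,\delta))\le I(u)+\gamma\big)>0.\tag{4.2}$$
Apply Lemma 4.2 with small $\kappa$ and $\varepsilon(\mathbf\Lambda)=\kappa/(1+\max_i|\Lambda_i|)$. Then choose large $L_j$, independent of $R$, such that
$$\mathbb E\,m(\mathbf\Lambda_j,L_j,\varepsilon_j)\le\Phi(\mathbf\Lambda_j)+\kappa\rho(\mathbf\Lambda_j).$$

Fill $RQ_j$ with a periodic array of cubes of side $L_j$, separated by gaps of width $\sqrt{L_j}$. Each such cube $Q$ defines a group $\bigcup_iX((a_{ji}^R)^{-1}Q)$, which is a cell up to translations. Let $X$ be the union of the groups, and let $\mathcal A$ be the product of their constraints $\mathcal C$. For large $L_j$ and $R$, the sheets are disjoint and no bond joins two of them. Also $|X_R\setminus X|\le C\kappa N$.

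Let $Z_R=\mathfrak m(H^0,\mathcal A)/N$, so that $NZ_R$ is the sum of the free energies of the groups. The sheets of one group are at mutual reference distance of order $R$. By (2.1), their joint law is within $o(1)$ in total variation of that of independent copies. Stationarity and Lemmas 4.1 and 4.2 then give
$$|Z_R|\le C(J(u)+1),\qquad\limsup_R\mathbb E\,Z_R\le I(u)+C\kappa.\tag{4.3}$$
In particular we may impose (3.12), with $E$ independent of $\kappa$.

Extend $u$ to $W^{1,p}(\mathbb R^d)$, and let $\bar u(x)$ be $R$ times its mean over $B(x/R,1/R)$. Then $\|\nabla\bar u\|_p^p=O(N)$ and $\bar u_R\to u$. Let $g_u$ be the slope of $\bar u$ given by Lemma 3.1(b).

Fix $y\in\mathcal A$. For a bead $x$ in the sheet $X((a_{ji}^R)^{-1}Q)$, write $a(x)=a_{ji}^R(x)$, $\Lambda(x)=\Lambda_{ji}$ and $A_x=(a_{ji}^R)^{-1}Q$. Let $S$ be the set of beads of $X$ such that
$$y(x)\in Q,\qquad|y(x)-a(x)|\le\operatorname{dist}(x,A_x^c),\qquad|\bar u(x)-a(x)|\le\min\{4\kappa R,\operatorname{dist}(x,(RP_{ji})^c)\}.$$
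By the constraint $\mathcal C$ and (4.1), these conditions can fail only for $C\kappa N$ exceptional beads, or in boundary layers of $A_x$ and $RP_{ji}$. These layers have relative volume $C\varepsilon_j(1+|\Lambda_{ji}|)\le C\kappa$. So $|X_R\setminus S|\le C\kappa N$.

We show that $g=C(1+M|\nabla y|+|\Lambda(\cdot)|+g_u)$ is a slope of $y$ on $S$. Let $x,x'\in S$ and $r=1+|x-x'|$.

- If $B(x,C_0r)\subset A_x$ or $B(x',C_0r)\subset A_{x'}$, then Lemma 3.1(a) applies.
- Otherwise $|y-a|\le C_0r$ at both beads, and it remains to estimate $|a(x)-a(x')|$. This is at most $|\Lambda(x)|\,r$ if both beads have the same indices $j,i$. If not, the third condition bounds it by $Cr+|\bar u(x)-\bar u(x')|$.

By Lemma 4.2(c), $\sum g^p=O(N)$ with a constant independent of $\kappa$.

Beads of $S$ in different groups have images at least $\min_j\sqrt{L_j}$ apart. Hence $\|n_S\|_q^q\le EN$. For large $L_j$, Lemma 3.2(b) also gives $H(G,y)\le H^0(G,y)+\kappa N$ for all $G\subset S$.

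Given $\gamma'>0$, we can therefore apply Corollary 3.5 with error $\gamma'$, provided $\kappa\le\gamma'$ was chosen small enough. On $G$ we have $|y'-\bar u|\le4\kappa R+o(R)$. So $y'_R$ is close to $u$ in measure, and belongs to $\mathcal B(u,\delta)$ if $\gamma'$ is small. Lemma 3.6 yields
$$F_R(\mathcal B(u,\delta))\le Z_R+\omega(\gamma')+o(1).$$
Now (4.2) follows from (4.3) and Markov's inequality.

*Step 2. Lower bound.*

Let $u\in\mathcal W$ and $\gamma>0$. We claim that for some $\delta>0$,
$$\liminf_R\mathbb P\big(F_R(\mathcal B(u,\delta))>I(u)-\gamma\big)>0.\tag{4.4}$$
Let $\kappa$ be small. Choose $\varepsilon(\mathbf\Lambda)\le\kappa$ so small that
$$\liminf_L\mathbb E\,m(\mathbf\Lambda,L,C_1\varepsilon(\mathbf\Lambda))\ge\Phi(\mathbf\Lambda)-\kappa\rho(\mathbf\Lambda),$$
and apply Lemma 4.2. Regard $Y^j=\bigcup_iX(RP_{ji})$ as a cell of side $r_jR$ with tolerance $C_1\varepsilon_j$. Let $NZ_R$ be the sum of the free energies of these cells. As in Step 1, $Z_R$ is bounded and $\liminf\mathbb E\,Z_R\ge I(u)-C\kappa$.

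Suppose that $F_R(\mathcal B(u,\delta))\le I(u)$. Impose (3.12) for the single group $X_R$, with $E$ independent of $\kappa$ and $\delta$. If $\delta$ is small, (4.1) shows that the restriction of $y$ to each $Y^j$ satisfies the constraint of that cell.

Let $G=\bigcup Y^j$, so that $|X_R\setminus G|\le C\kappa N$. Apart from $C\kappa N$ exceptions in total, the beads of $Y^j$ are mapped into $RQ_j$. These cubes are at mutual distances of order $R$. We apply Lemma 3.2(b) with $L\asymp R$ to the non-exceptional beads, and with $L=0$ and (3.4) to the others. This gives
$$\sum_jH(Y^j,y)\le H(G,y)+\omega(\kappa)N.$$
By Lemma 3.6 with $X'=G$, we obtain $Z_R\le F_R(\mathcal B(u,\delta))+\omega(\kappa)+o(1)$.

If (4.4) failed, we would have $\liminf\mathbb E\,Z_R\le I(u)-\gamma+\omega(\kappa)$. This is impossible for small $\kappa$.

*Step 3. Almost sure local bounds.*

By Lemma 4.3 and the Borel–Cantelli lemma, Steps 1 and 2 give the following for each $u\in\mathcal W$.

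(U) For every $\delta>0$, almost surely $\limsup F_R(\mathcal B(u,\delta))\le I(u)$.

(L) For every $K<I(u)$ there is a deterministic $\delta>0$ such that almost surely $\liminf F_R(\mathcal B(u,\delta))\ge K$.

Now let $u\in L^p$ and $K\ge0$. Suppose that for every $\delta$ there are realizations with $F_R(\mathcal B(u,\delta))<K$ for arbitrarily large $R$. By (3.11), there are configurations with $H\le(2K+C)N$ and $y_R\to u$. By (3.3) and Lemma 3.2(a), $J(u)\le C(K+1)$. This proves (L) for $u\notin\mathcal W$. Together with (U) and (3.11), it also proves $I\ge cJ-C$. The bound $I\le CJ$ follows from Lemma 4.1.

Finally, apply (U) at a point $v$ of the ball in (L). This gives $I(v)\ge K$, so $I$ is lower semicontinuous.

*Step 4. Conclusion.*

Apply (U) along a minimizing sequence in each ball of a countable base of $L^p$. This gives the first half of (2.5) for all open sets at once.

For each rational $K$, the Lindelöf property lets us cover $\{I>K\}$ by countably many balls as in (L). We work on the almost sure event on which all the corresponding bounds hold.

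Let $\mathcal F$ be closed with bounded means, and let $K<\inf_{\mathcal F}I$. Estimate (3.11) holds for $\{y_R\in\mathcal F\}$, with the mean in the role of the anchor. So for large $E$ the configurations with $H>EN$ have free energy above $KN$.

By Lemma 3.1(b), the other configurations have $y_R$ within $o(1)$ of a compact set $\mathcal K\subset L^p$. Finitely many of our balls cover $\mathcal K\cap\mathcal F$, and for large $R$ they contain all these $y_R$. Hence $\liminf F_R(\mathcal F)\ge K$. ∎

*Proof of Corollary 2.2.* For invertible $\Lambda$ and $u=\Lambda x$, we have $I(u)=|D|W(\Lambda)$ and $J(u)=|D|(1+|\Lambda|^p+|\det\Lambda|^{-s/d})$. This gives assertion 4.

Assertion 1 is the change of variables formula. By assertion 4, both sides are infinite if $u\notin\mathcal W$.

Invariance under $O'$ follows from the isotropy of $\xi$ and Definition 2.2. Invariance under $O$ follows from $F_R(O\mathcal U)=F_R(\mathcal U)$, since (2.5) determines $I$.

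For assertion 3, fill $D$ up to a null set with small disjoint copies $x_i+t_iD$. On these define $\tilde u(x)=\Lambda x_i+t_iu((x-x_i)/t_i)$. The images of the copies are disjoint, so $I(\tilde u)=I(u)$. As the copies shrink, $\tilde u\to\Lambda x$, and we conclude by lower semicontinuity. ∎

## 5. Application to hard spheres

Lemma 3.2(c) fails for hard spheres, because there may be no room for a new bead. We create room with a map which expands strongly on a small set and contracts nowhere. Planar constructions of this kind are due to Alberti, Csörnyei and Preiss [ACP]; see also [FK]. Our use of a Brenier map is suggested by Serre's compensated integrability [S].

**Lemma 5.1.** *Let $\Sigma$ be a finite union of closed unit cubes, and let $\theta>0$ be small. There is a compactly supported $\psi\in C^{1,1}(\mathbb R^d)$ such that*
$$-\theta\,\mathrm{Id}\le D^2\psi\le C\,\mathrm{Id},\qquad\Delta\psi\ge\tfrac14\ \text{a.e. on }\Sigma,\qquad|\nabla\psi|\le C|\Sigma|^{1/d},\qquad|\operatorname{supp}\psi|\le C\theta^{-d}|\Sigma|.$$

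*Proof.* We first construct a convex function and then localize it.

*Step 1. A convex function.*

Let $\Sigma'$ be compact with positive measure. We construct a convex $\psi$ with $D^2\psi\le\mathrm{Id}$, $|\nabla\psi|\le C|\Sigma'|^{1/d}$, and $\Delta\psi\ge1/2$ a.e. on $\Sigma'$.

Choose a bounded continuous $F>0$ with $F\ge1$ on $\Sigma'$ and $\int F=2|\Sigma'|$. Define $r$ by $|B(0,r)|=2|\Sigma'|$. Let $B$ be a closed ball containing the $2r$-neighbourhood of $\Sigma'$. The convex $r$-Lipschitz functions on $B$ which vanish at its centre form a compact convex set $\mathcal K\subset C(B)$.

For $\varphi\in\mathcal K$, the map $x\mapsto x+\nabla\varphi(x)$ does not decrease distances. So the measure $F(x+\nabla\varphi(x))\,dx$ on $B$ has mass at most $|B(0,r)|$. By Brenier's theorem [B], there is a unique $\varphi'\in\mathcal K$ whose gradient sends this measure to Lebesgue measure on the centred ball of the same mass.

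Uniform convergence of convex functions implies a.e. convergence of their gradients. By uniqueness, $\varphi\mapsto\varphi'$ is therefore continuous. Schauder's theorem gives a fixed point $\varphi$. By McCann's change of variables formula [M], its Alexandrov Hessian satisfies
$$\det D^2\varphi(x)=F(x+\nabla\varphi(x))\quad\text{a.e. in }B.\tag{5.1}$$

Extend $\varphi$ to a convex $r$-Lipschitz function on $\mathbb R^d$, and let $\psi(z)=\min_x\{\varphi(x)+|z-x|^2/2\}$ be its Moreau envelope. Then $0\le D^2\psi\le\mathrm{Id}$ and $|\nabla\psi|\le r$. The minimizer is $x(z)=z-\nabla\psi(z)$, and $\nabla\psi(z)\in\partial\varphi(x(z))$.

Suppose that $\Delta\psi<1/2$ on a subset of $\Sigma'$ of positive measure. There the Lipschitz map $x(\cdot)$ has Jacobian at least $2^{-d}$. By the area formula, for some such $z$ the function $\varphi$ is twice differentiable at $x(z)$ and (5.1) holds there. Differentiating the inclusion above gives
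$$D^2\varphi(x(z))=D^2\psi(z)\big(\mathrm{Id}-D^2\psi(z)\big)^{-1}<\mathrm{Id}.$$
This contradicts $\det D^2\varphi(x(z))=F(z)\ge1$.

*Step 2. Localization.*

The open set $O=\{M\mathbf 1_\Sigma>\theta^d\}$ contains $\Sigma$ and has measure at most $C\theta^{-d}|\Sigma|$. Each Whitney cube $Q$ of $O$ satisfies $|\Sigma\cap Q|\le C\theta^d|Q|$.

For the finitely many $Q$ with $|\Sigma\cap Q|>0$, let $\psi_Q$ be given by Step 1 for $\Sigma\cap Q$, normalized to vanish at the centre of $Q$. Let $\chi_Q$ be a standard cut-off between $Q$ and $\frac98Q$, and put $\psi=\sum\chi_Q\psi_Q$.

The enlarged cubes lie in $O$ and have bounded overlap, and $|\nabla\psi_Q|\le C\theta|Q|^{1/d}$. Hence $D^2\psi=\sum\chi_QD^2\psi_Q+O(\theta)$ and $|\nabla\psi|\le C|\Sigma|^{1/d}$. Replacing $\theta$ by $\theta/C$ completes the proof. ∎

*Proof of Theorem 2.3.* We write $F_R^k$ and $I_k$ for the quantities associated with $V_k$. The main point is the following comparison.

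(∗) *For $u\in L^p$, $\delta,\gamma>0$ and $K\in\mathbb R$, there is $k$ such that, for large $R$, $F_R^k(\mathcal B(u,\delta))\le K$ implies $F_R(\mathcal B(u,2\delta))\le K+\gamma$.*

We prove (∗) in Steps 1–3 and deduce the theorem in Steps 4 and 5.

*Step 1. Removal of the overlapping beads.*

Since $V_k\ge V_1\ge0$, the constants of Section 3.3 do not depend on $k$. Impose (3.12), and fix a configuration $y$. We shall choose $\theta$ small, then $\eta$ small, and then $k$ large.

Let $S$ be the set of beads with no other bead within deformed distance $1/(1+\theta)$. Then $n_S\le C$ and $|X_R\setminus S|\le CEN/(k\theta)$. Apply Lemma 3.1(b) and Proposition 3.4, with an exponent $q'>2p+2d$ in place of $q$. We obtain $G\subset S$, $U=X_R\setminus G$ and $\tilde y$ such that
$$|\nabla\tilde y|\le C\lambda,\qquad\lambda^p|U|\le\eta N,\qquad\|n_U\|_{q'}^{q'}\le C|U|.$$

*Step 2. Making room.*

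Let $\mu(z)$ count the beads of $U$ whose image lies in a unit lattice cube within distance $10$ of the lattice cube containing $z$. The sets $\Sigma_j=\{\mu\ge2^j\}$, $j\ge0$, satisfy $|\Sigma_j|\le C2^{-jq'}|U|$.

Let $A$ be a large constant, and let $\psi_j$ be given by Lemma 5.1 for $\overline{\Sigma_j}$ and the parameter $\theta4^{-j}/(2A)$. The finite sum $\psi=A\sum2^j\psi_j$ satisfies
$$D^2\psi\ge-\theta\,\mathrm{Id},\qquad\Delta\psi\ge A\mu/8-d\theta,\qquad|\nabla\psi|\le C|U|^{1/d},\qquad\|D^2\psi\|_p^p+\|D^2\psi\|_{2p}^{2p}\le C_\theta|U|.$$
The last two bounds are sums of geometric series, which converge because $q'>2p+2d$.

Let $\tilde\psi$ be a mollification of $\psi$ with a kernel supported in the unit ball, and put
$$T(z)=(1+2\theta)z+\nabla\tilde\psi(z).$$
This is a diffeomorphism which multiplies distances by at least $1+\theta$. So $T\circ y$ has no overlaps on $G$.

We now place the beads $x\in U$ one at a time, at points $T(z_x)$ with $z_x\in B(\tilde y(x),1)$. Let $\nu_x\ge1$ be the number of beads of $U$ whose image under $\tilde y$ is within $3$ of $\tilde y(x)$. Since $T$ expands distances, at most $C+\nu_x$ beads already placed are within distance $1$ of $T(B(\tilde y(x),1))$. On the other hand, on $B(\tilde y(x),1)$,
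$$\det\nabla T\ge1+\operatorname{tr}(\nabla T-\mathrm{Id})\ge A\nu_x/8 .$$
For large $A$, a volume at least $1$ is therefore available for $x$. We obtain a set of volume at least $1$ of extensions $y'$ of $T\circ y|_G$ without overlaps.

*Step 3. Energy and entropy.*

Put $z_x=y(x)$ on $G$. Let $m_x$ be the infimum of $M|D^2\psi|$ over $B(\tilde y(x),1)$. The pointwise inequality used in Lemma 3.1 gives, for each bond,
$$|\nabla\tilde\psi(z_x)-\nabla\tilde\psi(z_{x'})|\le C\lambda(m_x+m_{x'}).$$
By the Cauchy–Schwarz inequality and the maximal theorem,
$$\sum_xm_x^p\le C\int(1+n_U)(M|D^2\psi|)^p\le C_\theta|U|.$$
Hence $\|\nabla(y'-\tilde y)\|_p^p\le(CE\theta^p+C_\theta\eta)N$. By (2.3), the hard-sphere energy of $y'$ exceeds the bond energy of $y|_G$ by an arbitrarily small multiple of $N$.

Moreover, $|y'-y|\le2\theta|y|+C\eta^{1/d}R$ on $G$. So $y'_R$ is close to $y_R$ in measure, and $y'_R\in\mathcal B(u,2\delta)$.

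It remains to count the maps $T$. Each is determined by the numbers of beads of $U$ whose images under $\tilde y$ lie in the various lattice cubes. These images lie in a ball of radius $O(\lambda R)$ about the origin, and $\lambda\le N/|U|$. For $|U|=j\le\eta N$ there are thus at most $\exp(O(j\log(N/j)))$ possibilities, and $e^{\omega(\eta)N}$ in all. Lemma 3.6 now proves (∗).

*Step 4. The thermodynamic limit.*

By monotone convergence, $I=\sup_kI_k$. So $I$ is lower semicontinuous and inherits assertions 1–3 of Corollary 2.2. The first half of (2.5) follows from (∗), Theorem 2.1 and $I_k\le I$.

Since $F_R\ge F_R^k$, we also have $\liminf F_R(\mathcal F)\ge\sup_k\inf_{\mathcal F}I_k$. The right-hand side equals $\inf_{\mathcal F}I$, because the $I_k$ increase and have compact sublevel sets in $\mathcal F$.

*Step 5. The domain of $W$.*

If $I(u)<\infty$, then almost surely there are hard-sphere configurations with energy $O(N)$ and $y_R\to u$. By the ergodic theorem, $N^{-1}\sum_x\delta_{y(x)/R}$ converges weakly to $\nu\rho_u\,dz$. Hence $\nu\rho_u\le\nu_*$ a.e. In particular, $W(\Lambda)=+\infty$ when $|\det\Lambda|<\nu/\nu_*$.

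Conversely, let $|\det\Lambda|>\nu/\nu_*$. For some $\theta>0$ there is a periodic set $\Pi$ with mutual distances at least $1+3\theta$, such that the set of *sites* $\Lambda^{-1}\Pi$ has density greater than $\nu$.

For $j=0,1,\dots$, match as many of the remaining beads as possible to free sites, inside each dyadic cube of side $2^j$. A bead is unmatched after stage $j$ only if its cube contains more beads than sites. By (2.1) with $L=j^2$ and the bounded differences inequality, this has probability $O(2^{-jk})$ for every $k$. So each bead $x$ receives a site $\iota(x)$, and $\mathbb E\sum_{x\in X_R}|\iota(x)-x|^p=O(N)$.

The configurations with $y(x)\in B(\Lambda\iota(x),\theta)$ have no overlaps. With probability at least $1/2$, they have energy $O(N)$ and satisfy $\|y_R-\Lambda x\|_{L^p}=O(1/R)$. Hence there is $K$, independent of $\delta$, such that $\mathbb P(F_R(\mathcal B(\Lambda x,\delta))\le K)\ge1/2$ for large $R$. By (2.5) and lower semicontinuity, $|D|\,W(\Lambda)\le K$. ∎
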